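\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of well-posedness and BEC stability for the quantum Boltzmann-Condensation system at very low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Bose-Einstein condensate interacting with a radially symmetric cloud of phonons. Alonso, Gamba and Tran showed that, above a threshold for the initial condensate mass, this system has a unique global solution whose condensate mass stays bounded away from zero. We give a short, self-contained proof. (1) After a change of time, one explicit contraction yields existence, uniqueness and positivity. (2) Two direct estimates make the solution global and the condensate stable, with a smaller threshold and fewer initial moments than in the original theorem. (3) As a complement, one further inequality recovers the results on exponential tails.
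\end{abstract}

\tableofcontents

\section{Introduction}

In a Bose gas below the critical temperature, the Bose-Einstein condensate (BEC) exchanges particles with a cloud of excitations. Kinetic equations for this exchange go back to Eckern \cite{Eck} and to Kirkpatrick and Dorfman \cite{KD}. Existence results for several versions of the model can be found in \cite{Nou,AN,CE}. At very low temperature the excitations are phonons, whose energy is proportional to $|p|$. The linearized phonon problem is studied in \cite{ET,Esc1}. The nonlinear problem was solved for radial data by Alonso, Gamba and Tran \cite{AGT}, and theirs is the only proof known to us.

The unknowns are the phonon density $f=f(t,|p|)\geq0$, $p\in\RR^3$, and the condensate mass $n_c=n_c(t)>0$. Writing $x=|p|$ and $m_k\langle f\rangle=\int_0^\infty x^kf\,dx$, the system is
\begin{equation}\label{BGP}
\left\{\begin{aligned}
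\partial_tf&=\tfrac{\kappa_0}{n_c}\,\mathcal Q[f], & f(0)&=f_0,\\
n_c'&=-\tfrac{\kappa_0}{n_c}\,\sigma\,m_2\langle\mathcal Q[f]\rangle, & n_c(0)&=n_0,
\end{aligned}\right.
\end{equation}
where $\kappa_0>0$ and, with $f_i=f(p_i)$ and $\varphi_i=\varphi(p_i)$,
\begin{equation}\label{Q}
\begin{split}
\int_{\RR^3}\mathcal Q[f]\varphi\,dp=\int_{\RR^9}&|p||p_1||p_2|\,\delta(p-p_1-p_2)\,\delta(|p|-|p_1|-|p_2|)\\
&\times\big[f_1f_2-f(1+f_1+f_2)\big]\big[\varphi-\varphi_1-\varphi_2\big]\,dp\,dp_1\,dp_2 .
\end{split}
\end{equation}
The constant $\sigma$ fixes the unit of mass. Integration over $\RR^3$ gives $\sigma=4\pi$, while the threshold and the mass balance in \cite{AGT} are written with $\sigma=1$. We allow any $\sigma>0$.

Our goal is a simpler proof of the main result of that paper, \cite[Theorem 6.2]{AGT}: if $n_0$ exceeds a threshold depending on $f_0$ by $\delta>0$, then \eqref{BGP} has a unique global solution, and $n_c\geq\delta$. It is contained in Theorem \ref{main} below. The original proof treats \eqref{BGP} as an equation with memory. It develops an existence theorem for causal operators on convex subsets of a Banach space, and then verifies a H\"older condition, a sub-tangent condition and a one-sided Lipschitz condition.

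None of these four steps is needed here. In terms of $g=x^2f$, the collision operator is a multiple of $q^+[g]-\nu[g]\,g$, where
\[
q^+[g]\geq0,\qquad \nu[g]\geq \frac{x^5}{30}+8\,m_3\langle f\rangle\,x .
\]
Against the weight $x^2$, the linear part of $q^+$ is exactly $4/7$ of the damping $x^5/30$, and the quadratic terms are of lower order. So freezing $q^+$ and $\nu$, and solving the resulting scalar linear ODE, defines a contraction that preserves positivity. The operator is never truncated, and the a priori bounds are proved once, for true solutions. We need $m_4\langle f_0\rangle<\infty$, where \cite{AGT} needs $m_8\langle f_0\rangle<\infty$.

No result of \cite{AGT} is used, but several ideas are borrowed. The passage from moments to an $L^\infty$ bound and then to a mass bound is from \cite[Sections 4 and 5]{AGT}, as is the cancellation behind the term $8m_3x$. A rescaling of time appears there inside the a priori estimates. Escobedo used it to decouple the linearization of \eqref{BGP} in \cite{Esc1}, and a related system in \cite{Esc2}. Solving for the loss term goes back to Carleman \cite{Car}. The closest precedent for our contraction is the work of Banasiak and Lamb on coagulation with strong fragmentation \cite{BL,Ban}. In particular, the first estimate of Lemma \ref{small} is of the Miyadera--Voigt type used in \cite[Section 2]{Ban}. Those papers rely on analytic semigroups, and their equations lack the quadratic splitting terms of \eqref{Q}.

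The argument is arranged in this way.
\begin{itemize}
\item[$\cdot$] Sections 2 and 3 compute the collision operator and remove $n_c$ from the kinetic equation.
\item[$\cdot$] Sections 4 and 5 bound the moments, the $L^\infty$ norm and the mass of any solution.
\item[$\cdot$] Section 6 contains the contraction and completes the proof of the main theorem.
\item[$\cdot$] Section 7, which the main theorem does not use, recovers the tail estimates of \cite{AGT}.
\end{itemize}

\section{Weak and strong forms of the collision operator}

For a function $g$ on $(0,\infty)$ we set
\[
M_k[g]=\int_0^\infty x^kg\,dx,\qquad \|g\|_k=\int_0^\infty(1+x)^k|g|\,dx,\qquad L^1_k=\{g:\|g\|_k<\infty\}.
\]
Thus $M_k[x^2f]=m_{k+2}\langle f\rangle$. Functions are extended evenly to $\RR$, and $*$ is convolution on $\RR$. The letter $C$ denotes numerical constants.

In \eqref{Q}, put $x=|p_1|$ and $y=|p_2|$, and let $s$ be the cosine of the angle between $p_1$ and $p_2$. The function $|p_1+p_2|-x-y$ vanishes only at $s=1$, where its $s$-derivative is $xy/(x+y)$. With the Dirac mass read as in \cite{AGT}, the angular integrations therefore give the factor $8\pi^2(x+y)/(xy)$. Hence $x^2\mathcal Q[f]=2\pi\,q[g]$, where $g=x^2f$ and
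\begin{equation}\label{weak}
\begin{gathered}
\int_0^\infty q[g]\,\varphi\,dx=\int_0^\infty\!\!\int_0^\infty W\,\Delta\varphi\,dx\,dy,\qquad \Delta\varphi=\varphi(x+y)-\varphi(x)-\varphi(y),\\
W(x,y)=(x+y)^2g(x)g(y)-g(x+y)\big[x^2y^2+y^2g(x)+x^2g(y)\big].
\end{gathered}
\end{equation}
The double integral converges absolutely if $g\in L^1_{k+5}$ and $\varphi/(1+x)^k$ is bounded.

\begin{lemma}[Strong form]\label{strong}
For $g\in L^1_5$ we have $q[g]=q^+[g]-\nu[g]\,g$, where
\[
q^+[g]=x^2(g*g)+Lg,\qquad \nu[g]=\lambda+Kg,\qquad \lambda(x)=\frac{x^5}{30},
\]
\[
Lg=2x^2\int_x^\infty(y-x)^2g(y)\,dy,\qquad Kg=8xM_1[g]+4\int_0^x(x-y)^2g(y)\,dy .
\]
Moreover, for integers $k\geq0$,
\begin{gather}
\|x^2(g*h)\|_k+\|g\,Kh\|_k\leq6\,\|g\|_{k+2}\|h\|_{k+2},\label{bil}\\
M_k[Lg]=\ell_k\,M_{k+5}[g],\qquad \ell_k=\frac{4}{(k+3)(k+4)(k+5)}.\label{lin}
\end{gather}
In particular, $q:L^1_{k+5}\to L^1_k$ is continuous.
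\end{lemma}

\begin{proof}
By \eqref{weak}, $q[g](x)=\int_0^xW(y,x-y)\,dy-2\int_0^\infty W(x,y)\,dy$. The terms without the factor $g(x)$ are
\[
x^2\int_0^xg(y)g(x-y)\,dy+2x^2\int_0^\infty\big(g(y)+y^2\big)g(x+y)\,dy=q^+[g].
\]
The coefficient of $-g(x)$ is
\[
\int_0^xy^2(x-y)^2dy+2\int_0^\infty\big[(x+y)^2+\operatorname{sign}(x-y)\,(x-y)^2\big]g(y)\,dy .
\]
This is $\nu[g]$, since $(x+y)^2-(x-y)^2=4xy$. Estimate \eqref{bil} follows from $1+|x|\leq(1+|y|)(1+|x-y|)$ and $|Kh|\leq4(1+x)^2\|h\|_1$. Identity \eqref{lin} follows from $2\int_0^yx^{k+2}(y-x)^2dx=\ell_k\,y^{k+5}$.
\end{proof}

\section{Conservation laws and change of time}

We shall work with the autonomous equation
\begin{equation}\label{auto}
\partial_\tau g=q[g],\qquad g(0)=g_0=x^2f_0 .
\end{equation}
A \emph{solution} of \eqref{auto} on $[0,T]$ is a function
\[
0\leq g\in\mathcal C([0,T];L^1_0)\cap L^1(0,T;L^1_6)
\]
that satisfies the equation integrated in time. A \emph{solution} of \eqref{BGP} is a pair $(f,n_c)$, with $x^2f$ in the same class and $n_c$ continuous and positive, that satisfies \eqref{BGP} integrated in time.

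Let $g$ be a solution, and write $M_k(\tau)=M_k[g(\tau)]$. Since $\|g\|_3^2\leq\|g\|_0\|g\|_6$, Lemma \ref{strong} gives $q[g]\in L^1(0,T;L^1_1)$. So we may take $g(\cdot,x)$ absolutely continuous for almost every $x$, and we may use test functions of linear growth. The choice $\varphi=x$ gives conservation of energy:
\[
M_1(\tau)=M_1(0)=:E .
\]
We assume $E>0$, as otherwise $g=0$. The momentum vanishes by radial symmetry.

\begin{lemma}[Change of time]\label{time}
For a solution $g$ of \eqref{auto}, put
\[
n(\tau)=n_0+\sigma\big(M_0(0)-M_0(\tau)\big),\qquad t(\tau)=\frac1{2\pi\kappa_0}\int_0^\tau n(s)\,ds .
\]
The solutions of \eqref{BGP} are exactly the pairs given by
\[
x^2f(t(\tau))=g(\tau),\qquad n_c(t(\tau))=n(\tau),
\]
where $g$ solves \eqref{auto} on an interval on which $n>0$.
\end{lemma}

\begin{proof}
Given the first equation in \eqref{BGP}, the second says that $n_c+\sigma m_2\langle f\rangle$ is constant. The $\mathcal C^1$ substitution $d\tau=2\pi\kappa_0\,dt/n_c$ turns the first equation into \eqref{auto} and preserves the solution class. Its inverse is $dt=n\,d\tau/(2\pi\kappa_0)$.
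\end{proof}

\section{\textit{A priori} bounds on moments}

We test with convex functions of linear growth, a device familiar from the classical Boltzmann equation \cite{MW}. For integers $k\geq2$ put
\[
b_k=4(2^k-2),\qquad c_k=\tfrac1{30}-\ell_k\geq c_2=\tfrac1{70},\qquad C_k=(b_k/c_k)^{(k-1)/4}.
\]
Note that $4<C_2=560^{1/4}<5$.

\begin{theorem}[Propagation of moments]\label{mom}
If $g$ solves \eqref{auto} on $[0,T]$ and $M_k(0)<\infty$, then
\[
\sup_{[0,T]}M_k\leq B_k:=\max\big\{M_k(0),\,C_kE^{(k+3)/4}\big\},\qquad \int_0^TM_{k+5}\,d\tau<\infty .
\]
\end{theorem}

\begin{proof}
By induction we may assume that $M_{k+1}$ is integrable in time. For $k=2$ this is part of the definition of a solution, and for $k>2$ it follows from the case $k-1$.

Let $\varphi_R$ equal $x^k$ on $[0,R]$ and follow the tangent line beyond $R$. Then $\Delta\varphi_R=\int_0^x\int_0^y\varphi_R''(r+r')\,dr\,dr'$ is nonnegative and increases to $\Delta x^k$ as $R\to\infty$. Test the equation with $\varphi_R$ and use
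\begin{equation}\label{W}
W\leq(x+y)^2g(x)g(y)-x^2y^2g(x+y).
\end{equation}
As $R\to\infty$, the last term contributes $-c_kM_{k+5}$. For the first term we have
\[
(x+y)^2\Delta x^k\leq\tfrac12b_k\,xy\,(x^k+y^k).
\]
Indeed, the left side divided by $xy$ is a symmetric form of degree $k$ whose coefficients are nonnegative and sum to $b_k$, and $x^iy^{k-i}+x^{k-i}y^i\leq x^k+y^k$. Monotone convergence now gives
\begin{equation}\label{momineq}
M_k(\tau)+c_k\int_s^\tau M_{k+5}\leq M_k(s)+b_kE\int_s^\tau M_{k+1},\qquad 0\leq s\leq\tau\leq T .
\end{equation}
Taking $s=0$ shows that $M_{k+5}$ is integrable.

By H\"older's inequality, $j\mapsto\log M_j$ is convex. Comparing its slopes on $[1,k]$ and $[k+1,k+5]$ gives $M_{k+5}\geq M_{k+1}(M_k/E)^{4/(k-1)}$. Hence $c_kM_{k+5}\geq b_kEM_{k+1}$ whenever $M_k>B_k$. Given $\tau$, let $s\leq\tau$ be the last time at which $M_k(s)\leq B_k$. It exists because $M_k$ is lower semicontinuous, by Fatou's lemma. Then \eqref{momineq} yields $M_k(\tau)\leq M_k(s)\leq B_k$.
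\end{proof}

\begin{corollary}[Regularity in time]\label{reg}
Every solution of \eqref{auto} belongs to $\mathcal C^1((0,T];L^1_k)$ for all $k$. If all moments of $g_0$ are finite, this holds on $[0,T]$.
\end{corollary}

\begin{proof}
The moment $M_6$ is finite at almost every time. Applying Theorem \ref{mom} from such times shows the same for $M_{11}$, and so on. Thus every moment is bounded on $[s,T]$ for $s>0$, and also for $s=0$ if all moments of $g_0$ are finite. Since $\|h\|_k^2\leq\|h\|_0\|h\|_{2k}$, the function $g$ is continuous there in every $L^1_k$. So is $q[g]$, by Lemma \ref{strong}.
\end{proof}

\begin{remark}\label{sharp}
The constants $C_k$ cannot be lowered. We use this only to compare them with the unspecified constants of \cite{AGT}. Let $g_0$ have energy $E$ and concentrate at $x=r$. The terms dropped in \eqref{W} then vanish in the limit, so
\[
M_k(0)\to Er^{k-1},\qquad M_k'(0)\to Er^k(b_kE-c_kr^4).
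\]
The second limit is positive whenever the first is below $C_kE^{(k+3)/4}$.
\end{remark}

\section{$L^\infty$-bound and stability of the condensate}

In this section $g_0$ is bounded and $M_2(0)<\infty$. Define
\begin{equation}\label{A}
A=\max\big\{\|g_0\|_{L^\infty},\ M_2(0)E^{-3/4},\ 5E^{1/2}\big\},\qquad \mathcal C_*(f_0)=\sqrt{2AE}.
\end{equation}
Theorem \ref{mom} gives $M_2\leq AE^{3/4}$ for every solution. We bound $g$ by Stampacchia's truncation method, which does not require knowing beforehand that $g$ is bounded.

\begin{proposition}[$L^\infty$-bound]\label{sup}
Every solution of \eqref{auto} satisfies $g\leq A$.
\end{proposition}

\begin{proof}
Let $u=(g-A)_+$ and $v(x)=2x\int_0^\infty y\,g(y)\,u(x-y)\,dy$. Writing $x=y+(x-y)$ and using $g\leq A+u$, we get
\[
x^2(g*g)=2x\int_{\RR}y\,g(y)\,g(x-y)\,dy\leq2AEx+v .
\]
By the arithmetic-geometric mean inequality, $6E+x^4/30\geq4(8E^3/30)^{1/4}x\geq2E^{3/4}x$. Therefore
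\[
Lg\leq2x^2M_2\leq2AE^{3/4}x^2\leq A(6Ex+\lambda).
\]
So $q^+[g]\leq A(8Ex+\lambda)+v$, while $\nu[g]\geq8Ex+\lambda$. It follows that
\[
\partial_\tau u=\mathbf 1_{\{g>A\}}\,q[g]\leq v-8Ex\,u .
\]
For $y>0$ we have $\int_0^\infty x\,u(x-y)\,dx\leq M_1[u]+2yM_0[u]$, and hence $M_0[v]\leq2EM_1[u]+4AE^{3/4}M_0[u]$. Integration in $x$ gives $\frac d{d\tau}M_0[u]\leq4AE^{3/4}M_0[u]$. Since $u(0)=0$, Gronwall's lemma shows that $u=0$.
\end{proof}

\begin{theorem}[BEC stability]\label{stab}
Every solution of \eqref{auto} satisfies $M_0\leq\mathcal C_*(f_0)$. Consequently, if
\begin{equation}\label{thres}
n_0\geq\sigma\big(\mathcal C_*(f_0)-m_2\langle f_0\rangle\big)+\delta,\qquad\delta>0,
\end{equation}
then the function $n$ of Lemma \ref{time} satisfies $n\geq\delta$.
\end{theorem}

\begin{proof}
Integrating $1\leq(1-x/r)_++x/r$ against $g$ gives $M_0\leq Ar/2+E/r$. Take $r=\sqrt{2E/A}$.
\end{proof}

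\begin{remark}\label{compare}
The threshold in \cite[Theorem 5.1]{AGT} is \eqref{thres} with $\mathcal C_*(f_0)$ replaced by
\[
\mathcal C(f_0)=2\Big(E\max\Big\{\|g_0\|_{L^\infty},\ \tfrac32\,30^{1/4}E^{-3/4}\max\{M_2(0),C'E^{5/4}\}\Big\}\Big)^{1/2}.
\]
Here $C'$ is the constant in their bound for $M_2$, so $C'\geq C_2>4$ by Remark \ref{sharp}. Thus $\mathcal C_*(f_0)\leq\mathcal C(f_0)/\sqrt2$, and their condition implies \eqref{thres}.
\end{remark}

\section{The Cauchy problem}

The solutions of \cite{AGT} take values in the following subset of $L^1(\RR^3)$:
\[
\mathcal S=\big\{f\geq0\text{ radial}:\ m_3\langle f\rangle=\mathfrak h_3,\ \ m_8\langle f\rangle\leq\mathfrak h_8,\ \ \|x^2f\|_{L^\infty}\leq\mathfrak h_\infty\big\}.
\]
We let $\mathfrak h_3>0$ be arbitrary and require only
\begin{equation}\label{h}
\mathfrak h_8\geq C_6\,\mathfrak h_3^{9/4},\qquad \mathfrak h_\infty\geq\max\big\{5\,\mathfrak h_3^{1/2},\ \mathfrak h_3^{1/20}\mathfrak h_8^{1/5}\big\}.
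\end{equation}
This covers the parameters of \cite{AGT}. Their $\mathfrak h_8$ exceeds a level above which $m_8$ cannot increase, so it satisfies \eqref{h} by Remark \ref{sharp}. Their $\mathfrak h_\infty$ is taken sufficiently large in terms of $\mathfrak h_3$ and $\mathfrak h_8$.

\begin{theorem}[Global well-posedness]\label{main}
Let $f_0\geq0$ be radial, with $x^2f_0$ bounded and $0<m_4\langle f_0\rangle<\infty$, and assume \eqref{thres}. Then, for every $T>0$, system \eqref{BGP} has exactly one solution on $[0,T]$. It satisfies
\[
f\in\mathcal C\big([0,T];L^1(\RR^3)\big)\cap\mathcal C^1\big((0,T];L^1(\RR^3)\big),\qquad \delta\leq n_c\in\mathcal C([0,T])\cap\mathcal C^1((0,T]),
\]
and it conserves momentum, energy and the total mass $n_c+\sigma m_2\langle f\rangle$. If $f_0\in\mathcal S$, then $f\in\mathcal C([0,T];\mathcal S)$.
\end{theorem}

Since $\|x^2f\|_6$ is bounded on $\mathcal S$, every solution in the class of \cite[Theorem 6.2]{AGT} is a solution in the sense of Section 3. In view of Remark \ref{compare}, Theorem \ref{main} therefore contains that theorem, uniqueness included.

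\subsection{The contraction}

Let $X_T$ be the Banach space of those $g\in\mathcal C([0,T];L^1_0)$ for which
\[
N(g)=\sup_{0\leq\tau\leq T}\Big(\|g(\tau)\|_2+\int_0^\tau\|\lambda g(s)\|_2\,ds\Big)<\infty .
\]
The norm is chosen for the following reason. If $\partial_\tau w+\nu w=F$ for almost every $x$, with $\nu\geq\lambda$, then $\partial_\tau|w|+\lambda|w|\leq|F|$. Integration gives
\begin{equation}\label{key}
N(w)\leq\|w(0)\|_2+\int_0^T\|F\|_2\,d\tau .
\end{equation}

\begin{lemma}\label{small}
For $T\leq1$ and $g,h\in X_T$,
\begin{gather*}
\int_0^T\|Lg\|_2\,d\tau\leq\big(\tfrac23+CT\big)N(g),\\
\int_0^T\big(\|x^2(g*h)\|_2+\|g\,Kh\|_2\big)\,d\tau\leq CT^{1/5}N(g)N(h).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{lin} with $k=0,1,2$, and because $\frac47<\frac23$,
\[
\|Lg\|_2\leq\int_0^\infty\big(2+2x+\tfrac47x^2\big)\lambda|g|\,dx\leq\tfrac23\|\lambda g\|_2+C\|g\|_0 .
\]
This gives the first estimate. Next, $\int_0^T\|g\|_7\,d\tau\leq CN(g)$ and $\|g\|_4\leq\|g\|_2^{3/5}\|g\|_7^{2/5}$. By H\"older's inequality in time, $\int_0^T\|g\|_4^2\,d\tau\leq CT^{1/5}N(g)^2$. The second estimate now follows from \eqref{bil} and the Cauchy--Schwarz inequality.
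\end{proof}

\begin{proposition}[Local well-posedness]\label{local}
For each $\rho>0$ there is $T_\rho>0$ with the following property. If $g_0\geq0$, $\|g_0\|_2\leq\rho/4$ and $T\leq T_\rho$, then \eqref{auto} has exactly one solution in
\[
\mathcal B=\{g\in X_T:\ g\geq0,\ N(g)\leq\rho\}.
\]
\end{proposition}

\begin{proof}
With $C$ as in Lemma \ref{small}, choose $T_\rho\leq1$ such that $\frac23+CT_\rho+3C\rho\,T_\rho^{1/5}\leq\frac34$. For $g\in\mathcal B$ define, pointwise in $x$,
\[
\Phi g(\tau)=g_0\,e^{-\int_0^\tau\nu[g]}+\int_0^\tau e^{-\int_s^\tau\nu[g]}\,q^+[g(s)]\,ds .
\]
This is the solution of $\partial_\tau w+\nu[g]w=q^+[g]$ with $w(0)=g_0$. We have $0\leq\Phi g\leq g_0+\int_0^Tq^+[g]\,ds$, so $\Phi g\in\mathcal C([0,T];L^1_0)$ by dominated convergence. By \eqref{key} and Lemma \ref{small},
\[
N(\Phi g)\leq\tfrac14\rho+\tfrac34\rho=\rho .
\]
Thus $\Phi$ maps the closed set $\mathcal B$ into itself. For $g,h\in\mathcal B$, the difference $w=\Phi g-\Phi h$ vanishes at $\tau=0$ and solves
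\[
\partial_\tau w+\nu[g]w=L(g-h)+x^2\big((g+h)*(g-h)\big)-(\Phi h)\,K(g-h).
\]
The same estimates give $N(w)\leq\frac34N(g-h)$. So $\Phi$ has exactly one fixed point in $\mathcal B$, and its fixed points are precisely the solutions of \eqref{auto} in $\mathcal B$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorems \ref{mom} and \ref{stab}, every solution of \eqref{auto} satisfies
\[
\|g(\tau)\|_2\leq2(M_0+M_2)\leq2\big(\mathcal C_*(f_0)+AE^{3/4}\big).
\]
Proposition \ref{local} can therefore be applied repeatedly with a fixed time step, which produces a solution on $[0,\infty)$. Any two solutions $g,h$ on $[0,T]$ with datum $g_0$ lie in $X_T$, by Theorem \ref{mom} with $k=2$. Proposition \ref{local} with $\rho=4\max\{N(g),N(h)\}$, applied on successive intervals of length at most $T_\rho$, shows that they coincide.

By Theorem \ref{stab} we have $n\geq\delta$, so $\tau\mapsto t(\tau)$ is a $\mathcal C^1$ diffeomorphism of $[0,\infty)$. Lemma \ref{time} now gives existence and uniqueness for \eqref{BGP} on every $[0,T]$, with $n_c\geq\delta$. The conservation laws were proved in Section 3, and the regularity follows from Corollary \ref{reg}.

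Finally, let $f_0\in\mathcal S$, so that $E=\mathfrak h_3$ and $M_6(0)\leq\mathfrak h_8$. Theorem \ref{mom} and \eqref{h} give $M_6\leq\mathfrak h_8$ at all times. Since $M_2(0)\leq E^{4/5}M_6(0)^{1/5}$, condition \eqref{h} also gives $A\leq\mathfrak h_\infty$. Hence $g\leq\mathfrak h_\infty$ by Proposition \ref{sup}, and $f(t)\in\mathcal S$ for all $t$. \qed

\section{Mittag-Leffler and exponential tails}

For $a\geq1$ let $\mathcal E_a(z)=\sum_{k\geq1}z^k/\Gamma(ak+1)$. The next statement gives \cite[Theorems 7.1 and 7.2]{AGT}. Like that paper, we work with partial sums, a method due to \cite{ACGM,TAGP}.

\begin{theorem}[Propagation and creation of tails]
Let $(f,n_c)$ be the solution of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $\int_{\RR^3}f_0\,\mathcal E_a(\alpha_0^a|p|)\,dp\leq1$ for some $\alpha_0>0$, there is $\alpha=\alpha(E,\alpha_0,a)>0$ such that $\int_{\RR^3}f(t)\,\mathcal E_a(\alpha^a|p|)\,dp\leq1$ for all $t\geq0$.
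\item[(ii)] There is $\alpha>0$, depending only on $E$, $\kappa_0$ and the total mass, such that
\[
\int_{\RR^3}f(t)\,|p|\,e^{\alpha\min\{1,t^{1/5}\}|p|}\,dp\leq8\pi E\leq\frac1{2\alpha},\qquad t>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi(x)$ be the sum of the first $J\geq2$ terms of $\mathcal E_a(\beta x)$, and let $\psi$ be the same sum without its linear term. Write $\langle\varphi\rangle=\int_0^\infty\varphi g\,dx$. The ratio
\[
\frac{\Gamma(ai+aj+1)}{\Gamma(ai+1)\Gamma(aj+1)}
\]
increases with $a$, because $\Gamma'/\Gamma$ is increasing. So it is at least $\binom{i+j}{i}$, and comparing coefficients gives $0\leq\Delta\varphi\leq\varphi(x)\varphi(y)$. By \eqref{W} and $c_k\geq1/70$,
\begin{equation}\label{tail}
\int_0^\infty q[g]\,\psi\,dx=\int_0^\infty q[g]\,\varphi\,dx\leq4\langle\varphi\rangle\langle x^2\varphi\rangle-\tfrac1{70}\langle x^5\psi\rangle .
\end{equation}

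(i) All moments of $g_0$ are finite, and Theorem \ref{mom} bounds $M_3$ in terms of $E$, $\alpha_0$ and $a$. Take $\beta=\alpha^a\leq\min\{1,\alpha_0^a\}$, so that $\langle\varphi\rangle\leq1/(4\pi)$ initially. As long as $\langle\varphi\rangle\leq1/4$, inequality \eqref{tail} gives
\[
\tfrac d{d\tau}\langle\varphi\rangle+\langle\varphi\rangle\leq\big\langle\beta(x+x^3)+(1+x^2-\tfrac1{70}x^5)\psi\big\rangle\leq C\beta(E+M_3).
\]
Here we used that $\psi\leq\beta xe^x$ and that the coefficient of $\psi$ is negative for $x\geq5$. For small $\beta$ the right side is at most $1/(4\pi)$, so $\langle\varphi\rangle\leq1/(4\pi)$ at all times. Let $J\to\infty$.

(ii) Take $a=1$, $\beta=\gamma\tau^{1/5}$ and $z=\beta x$, with $\gamma,\tau\in(0,1]$. Suppose first that all moments of $g_0$ are finite. Then $\langle\psi\rangle=O(\beta^2)$ as $\tau\to0$. As long as $\langle\psi\rangle\leq\beta E$, we have $\langle\varphi\rangle\leq2\beta E$. Since $\tau\partial_\tau\psi\leq z\varphi/5$, inequality \eqref{tail} then gives
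\[
\tau\frac d{d\tau}\langle\psi\rangle\leq\langle zH\rangle,\qquad H=\Big(\frac15+\frac{8Ez}\gamma\Big)\varphi-\frac{z^4\psi}{70\gamma^5}.
\]
If $z\leq\gamma^{2/3}$, then $\varphi\leq2z$ and $H\leq(1+16E)\gamma^{1/3}$. If $z\geq\gamma^{2/3}$, then $\psi\geq z^2/2$ implies $\varphi\leq3\gamma^{-2/3}\psi$, and so
\[
H\leq z\psi\big[3(1+8E)\gamma^{-5/3}-\tfrac1{70}\gamma^{-3}\big].
\]
Hence $H\leq1/10$ for small $\gamma=\gamma(E)$, and integration in time gives $\langle\psi\rangle\leq\beta E/2$. By continuity, this bound holds on all of $(0,1]$. Letting $J\to\infty$ and using $ze^{z/2}\leq e^z-1$, we obtain $\langle xe^{\beta x/2}\rangle\leq2E$.

For general data and any $\tau>0$, apply this bound from an initial time $s>0$, where all moments are finite by Corollary \ref{reg}. Letting $s\downarrow(\tau-1)_+$ gives
\[
\int_0^\infty x\,e^{\frac\gamma2\min\{1,\tau^{1/5}\}x}\,g(\tau)\,dx\leq2E .
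\]
Since $\tau\geq2\pi\kappa_0t/(n_0+\sigma M_0(0))$, the claim holds for all sufficiently small $\alpha$.
\end{proof}

\end{document}
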